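\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\centerline{\LARGE\bf Growth Thresholds for the Area Law}
\medskip
\centerline{\LARGE\bf of the Entanglement Entropy}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that gapped stabilizer Hamiltonians with exponentially decaying interactions obey the area law on graphs whose balls grow like $\exp(r^\beta)$ if $\beta<1/2$, and can violate it if $\beta>1/2$. On the lattice $\Z^\nu$ we show that the critical power law decay of their interactions grows linearly with $\nu$. We then construct finite range Hamiltonians that violate the area law for every $\beta>1/2$. Hence there are gapped phases without an area law on graphs of subexponential growth.
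\end{abstract}

\tableofcontents

\section{Introduction}

In a generic state of many spins, the entropy of a region is proportional to the number of spins it contains. Ground states of gapped local Hamiltonians are believed to be very different: their entropy should be bounded by the size of the boundary of the region. This expectation, the area law \cite{ECP}, is the main reason to hope that such states can be described by tensor networks. It is a theorem for spin chains \cite{Hastings}, and a proof in two dimensions has recently been given \cite{OpenAI}. In three and more dimensions it is open.

Mari\"en, Audenaert, Van Acoleyen and Verstraete \cite{MAVV}, building on \cite{VMV}, showed that the area law is a property of a whole gapped phase. They bounded the rate at which a local interaction creates entanglement and applied this bound to the quasi-adiabatic evolution along a gapped path. The only feature of the lattice that enters their argument is that the number of sites within distance $r$ of a given site grows slowly with $r$. They also proposed to prove the area law itself by finding, in each phase, a Hamiltonian with commuting terms. It is therefore natural to ask whether a gap and slow growth are all that an area law requires, and if so, how slow the growth must be.

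In the first part of this paper we answer this question for Hamiltonians whose terms are commuting Pauli operators. If the terms have a finite range, the area law is immediate. If they decay exponentially, which is the kind of locality that perturbation theory produces, the answer depends on the geometry. We find a sharp threshold at the growth rate $\exp(\sqrt r)$. The same method applies to the lattice $\Z^\nu$ with power law interactions. There we find that no power, however large, enforces an area law in all dimensions.

In the second part we show that the failure above the threshold does not depend on the tails. We generate the long range terms from strictly local ones, while keeping a constant gap. The resulting graphs have subexponential growth, so they contain no large expanders, and the stability theorem of \cite{MAVV} remains valid on them. The violation thus extends to an entire gapped phase.

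We do not settle the area law for finite range interactions on $\Z^\nu$ with $\nu\geq3$. Our results show that a proof of it must use a quantitative property of the lattice that goes beyond a vanishing ratio of surface to volume.

\section{The Area Law and the Growth of a Graph}

\subsection{Spin Systems on Graphs}

We consider spin systems on a finite graph with $N$ sites and at most $q$ qubits per site. Distances are measured along the graph, and $\gamma(r)$ denotes the largest number of sites in a ball of radius $r$. Given a set of sites $A$, we write $B$ for its complement, $\partial A$ for the set of edges between them and $S(A)$ for the entanglement entropy of the ground state, in bits. All statements concern families of systems. The letters $C,c$ denote positive constants that do not depend on the member of the family and may change from line to line.

\begin{definition}
A family of graphs has \textbf{growth exponent} $\beta\in(0,1]$ if $\gamma(r)\leq\exp(Cr^\beta)$ for all $r\geq1$. A family of Hamiltonians is \textbf{gapped} if each has a unique ground state and a spectral gap of at least a fixed $\Delta>0$. It obeys the \textbf{area law} if $S(A)\leq C|\partial A|$ for all $A$.
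\end{definition}

Growth exponent $1$ just means bounded degree, while the lattices $\Z^\nu$ have every positive growth exponent.

The area law for chains is due to Hastings \cite{Hastings}. It was sharpened in \cite{AKLV} and extended to power law interactions in \cite{KS}. In two dimensions, a nearly linear bound for locally gapped frustration free systems was proven in \cite{AAG}. The recent preprint \cite{OpenAI} treats all gapped finite range Hamiltonians on induced subgraphs of $\Z^2$.

In the other direction, Aharonov, Harrow, Landau, Nagaj, Szegedy and Vazirani \cite{AHLNSV} disproved the area law for arbitrary interaction graphs. Their example is a chain of complete graphs, so its degree is unbounded. Large entanglement in gapped systems with collective couplings was studied in \cite{KK1,KK2}. On $\Z^\nu$, Kuwahara \cite{Kuwahara} showed that the R\'enyi entropies of index below one can obey a volume law. In his examples the entanglement sits in components of very small weight, and the von Neumann entropy still obeys the area law.

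\subsection{Stabilizer Hamiltonians}

\begin{definition}
A \textbf{stabilizer Hamiltonian} is a sum $H=\sum_\alpha J_\alpha P_\alpha$ of mutually commuting Pauli operators with real nonzero coefficients. It has \textbf{decay function} $f$ if for every site $x$ and every $r\geq0$,
\begin{equation}
\sum_{\alpha:\ x\in\supp P_\alpha,\ \diam P_\alpha\geq r}|J_\alpha|\leq f(r).
\end{equation}
\end{definition}

The ground state of such a Hamiltonian does not change when the couplings are rescaled individually by positive factors that keep it the lowest state. A very weak term can therefore carry as much entanglement as a strong one, and only the gap limits how many weak terms can matter. The first result locates this limit.

\begin{theorem}\label{thm:threshold}
Consider gapped stabilizer Hamiltonians with decay function $f(r)=Ce^{-\mu r}$, $\mu>0$, on graphs with growth exponent $\beta$.
\begin{itemize}
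\item[(a)] If $\beta<1/2$, the area law holds.
\item[(b)] If $1/2<\beta\leq1$, there is such a family with $N\to\infty$, and a set $A$ containing half of the sites, for which
\begin{equation}\label{eq:violation}
S(A)\geq|\partial A|\exp\big(c(\log N)^{2-1/\beta}\big).
\end{equation}
\end{itemize}
\end{theorem}

On the Euclidean lattice, the same competition between growth and decay takes place among power laws.

\begin{theorem}\label{thm:lattice}
Consider gapped stabilizer Hamiltonians with decay function $f(r)=C(1+r)^{-\eta}$ on boxes in $\Z^\nu$.
\begin{itemize}
\item[(a)] If $\eta>\nu$, the area law holds.
\item[(b)] If $\nu$ is even and $0<\eta<(\nu-8)/4$, there is such a family with $|\partial A|\to\infty$ and $S(A)\geq|\partial A|^{1+c}$, where $A$ is half of the box, cut off by a coordinate hyperplane.
\end{itemize}
\end{theorem}

For $\eta>1$ the terms that cross the hyperplane have total strength $O(|\partial A|)$. The violation in (b) is thus not caused by an excess of energy across the cut.

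\subsection{Finite Range Interactions}

Without commutativity, the tails in Theorem \ref{thm:threshold}(b) can be removed altogether.

\begin{theorem}\label{thm:finite}
Let $1/2<\beta\leq1$. There is a family of graphs with growth exponent $\beta$, one qubit per site and $N\to\infty$, carrying Hamiltonians with the following properties.
\begin{itemize}
\item[(a)] Every term has norm at most $1$ and diameter at most $2$, and every qubit takes part in a bounded number of terms.
\item[(b)] The ground state $\Omega$ is unique and the gap is at least $1/5$.
\item[(c)] Inequality \eqref{eq:violation} holds for a set $A$ containing half of the sites. Its right hand side is also a lower bound on $\log_2$ of the Schmidt rank of any unit vector whose overlap with $\Omega$ is at least $1/2$.
\end{itemize}
For $\beta=1$ we have $S(A)\geq cN$ and $|\partial A|\leq CN^{199/200}$.
\end{theorem}

A tensor network on the graph with bond dimension $\chi$ has Schmidt rank at most $\chi^{|\partial A|}$. By (c), approximating $\Omega$ with such a network requires $\log\chi\geq\exp(c(\log N)^{2-1/\beta})$. In particular, the polynomial PEPS approximation on the square lattice \cite{OpenAIPEPS} has no analogue on these graphs.

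\subsection{Strong and Weak Checks}

We briefly explain the mechanism. As in \cite{AHLNSV}, we think of the Hamiltonian as a test that Alice and Bob share many EPR pairs. They first compare a much smaller number of parities, as in the hashing protocol of \cite{BDSW}. If these are the checks of a code with distance larger than $W$, every error on at most $W$ pairs is detected. We call them strong checks. The remaining errors affect more than $W$ pairs, so it suffices to test each individual pair with strength $1/W$. These weak checks need no edges of their own across the cut.

A weak check of length $\ell$ can have strength $e^{-c\ell}$, so we need $W\geq e^{c\ell}$. To have such a distance, the code must keep expanding for about $\log W\sim\ell$ steps, each of length up to $\ell$. A ball of radius $\ell^2$ then contains $e^{c\ell}$ sites. This is the origin of the exponent $1/2$.

\section{An Area Law for Stabilizer Hamiltonians}\label{sec:positive}

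In this section we prove Theorems \ref{thm:threshold}(a) and \ref{thm:lattice}(a). We show that doubling the range of the terms adds only a small fraction of new entanglement. The counting is in the spirit of the storage bounds of Bravyi, Poulin and Terhal \cite{BPT}.

\subsection{Some Technical Lemmas}

We identify Pauli operators, up to phase, with vectors over $\F$. Let $\mathcal S$ be the span of the terms $P_\alpha$. The ground state $\Omega$ is unique, so it is a joint eigenvector of the terms and its joint eigenspace is one dimensional. Hence $\mathcal S$ is maximal: every Pauli operator that commutes with $\mathcal S$ belongs to it.

\begin{lemma}\label{lem:light}
Let $P$ be a Pauli operator on at most $n$ sites that commutes with all terms of diameter at most $k$. If $2nf(k)<\Delta$, then $P\in\mathcal S$.
\end{lemma}
\begin{proof}
The vector $P\Omega$ is a joint eigenvector of the terms. Its eigenvalues differ from those of $\Omega$ only for terms of diameter larger than $k$ that meet the support of $P$. Its excitation energy is thus at most $2nf(k)<\Delta$. Hence $P\Omega$ is proportional to $\Omega$, and $P$ commutes with $\mathcal S$.
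\end{proof}

The next lemma is the usual ball growing argument \cite{Awerbuch}.

\begin{lemma}\label{lem:clusters}
Let $k,j\geq1$ be integers and $\phi>0$, with $(1+\phi)^j>2q\gamma(7kj)$. Let $\mathcal B$ be a linearly independent set of Pauli operators of diameter at most $2k$. Then there are disjoint subsets of $\mathcal B$, called clusters, that together contain at least $|\mathcal B|/(1+\phi)$ elements and have the following properties. Each cluster is supported on at most $\gamma(7kj)$ sites, and the supports of different clusters are more than $k$ apart.
\end{lemma}
\begin{proof}
Fix an anchor in the support of each element. Choose an element, with anchor $x$, and let $n_i$ be the number of elements anchored within distance $5ki$ of $x$. The elements counted by $n_j$ are independent and supported in a ball of radius $7kj$. Therefore $n_j\leq2q\gamma(7kj)<(1+\phi)^jn_0$, and there is an $i<j$ with $n_{i+1}\leq(1+\phi)n_i$.

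Make a cluster of the elements counted by $n_i$, remove all elements counted by $n_{i+1}$, and repeat with what is left. Anchors in different clusters are more than $5k$ apart, and each support lies within distance $2k$ of its anchor.
\end{proof}

Let $\mathcal S_A$ and $\mathcal S_B$ consist of the elements of $\mathcal S$ supported in $A$ and in $B$. The quotient $\mathcal T=\mathcal S/(\mathcal S_A+\mathcal S_B)$ has dimension $2S(A)$ \cite{Fattal}. Let $\tau_k$ be the dimension of the subspace of $\mathcal T$ spanned by the terms of diameter at most $k$. Such a term is nonzero in $\mathcal T$ only if it meets both $A$ and $B$. It is then supported within distance $2k$ of the endpoint in $A$ of a boundary edge, so
\begin{equation}\label{eq:base}
\tau_k\leq2q\gamma(2k)|\partial A|.
\end{equation}

\begin{proposition}\label{prop:doubling}
If $(1+\phi)^j>2q\gamma(7kj)$ and $2\gamma(7kj)f(k)<\Delta$, then $\tau_{2k}\leq(1+\phi)\tau_k$.
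\end{proposition}
\begin{proof}
Choose a basis $\mathcal B_k$ of the subspace of dimension $\tau_k$ that consists of terms of diameter at most $k$. Choose $\mathcal B_{2k}$ in the same way, and apply Lemma \ref{lem:clusters} to it. For a cluster $\mathcal C$, let $\mathcal C'$ be the set of elements of $\mathcal B_k$ that meet its support. The sets $\mathcal C'$ are disjoint, so it suffices to show that $|\mathcal C|\leq|\mathcal C'|$.

Suppose not. By linear algebra there is a nonempty product $P$ of elements of $\mathcal C$ whose restriction $P|_A$ to $A$ commutes with $\mathcal C'$, and hence with all of $\mathcal B_k$. Since $P\in\mathcal S$, the operator $P|_A$ also commutes with $\mathcal S_A$ and $\mathcal S_B$. It therefore commutes with all terms of diameter at most $k$. By Lemma \ref{lem:light} we have $P|_A\in\mathcal S$, and so $P\in\mathcal S_A+\mathcal S_B$. This contradicts the independence of $\mathcal B_{2k}$ in $\mathcal T$.
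\end{proof}

\subsection{Proof of Theorems \ref{thm:threshold}(a) and \ref{thm:lattice}(a)}

\begin{proof}
We take $\phi=k^{-\delta}$ for a small $\delta>0$ and check the two conditions of Proposition \ref{prop:doubling}.

For Theorem \ref{thm:threshold}(a), let $j=k$ and $\delta<1-2\beta$. Then $\log\gamma(7k^2)\leq Ck^{2\beta}$, which is negligible compared with both $j\log(1+\phi)\sim k^{1-\delta}$ and $\mu k$.

For Theorem \ref{thm:lattice}(a), let $j=\lceil k^{2\delta}\rceil$ with $(1+2\delta)\nu<\eta$. Then $\gamma(7kj)\leq Ck^{(1+2\delta)\nu}$, which is negligible compared with both $(1+\phi)^j$ and $k^\eta$.

In either case the conditions hold for all $k$ above a constant $k_0$. As $\tau_k=2S(A)$ for large $k$, we find that
\begin{equation}
2S(A)\leq\tau_{k_0}\prod_{i\geq0}\big(1+(2^ik_0)^{-\delta}\big).
\end{equation}
The product converges, and \eqref{eq:base} finishes the proof.
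\end{proof}

\section{A Highly Entangled Stabilizer State}\label{sec:code}

We now construct the strong and weak checks. The difficulty is to give the strong checks a bounded weight without enlarging the cut.

\subsection{A Classical Code on a Forest}

Let $I$ be a set of $L=mM$ bits. Given three partitions of $I$ into $m$ blocks of size $M$, a codeword is a subset of $I$ that meets each of the $3m$ blocks in an even number of bits. This is Gallager's ensemble \cite{Gallager}. We include the distance estimate because $M$ is not constant for us.

\begin{lemma}\label{lem:gallager}
The partitions can be chosen such that every nonzero codeword has weight larger than
\begin{equation}
W=\frac{L}{30M^3}.
\end{equation}
\end{lemma}
\begin{proof}
Choose them independently and uniformly. Codewords have even weight, so fix a set of even size $w\leq W$. If it meets all blocks of a partition evenly, it can be split into pairs that each lie in a block. There are $(w-1)!!\leq(w/2)^{w/2}$ splittings, and a given one has this property with probability at most $(2M/L)^{w/2}$. The expected number of codewords of weight $w$ is thus at most
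\begin{equation}
\Big(\frac{eL}{w}\Big)^w\Big(\frac{wM}{L}\Big)^{3w/2}=\Big(\frac{e^2wM^3}{L}\Big)^{w/2}\leq2^{-w}.
\end{equation}
The sum over $w\geq2$ is less than one.
\end{proof}

We spread out each parity check, as in weight reduction \cite{Weight}. Replace every block by a rooted tree and attach each bit of the block to a non-root vertex of this tree. Let $V$ be the set of vertices of this forest, $R$ the set of roots, $V_0=V\setminus R$, and $E_0$ the set of tree edges. We regard a bit $i$ as a hyperedge that consists of the three vertices to which it is attached, and put $E=E_0\sqcup I$. In the forests we use, every vertex lies in at most three elements of $E$.

Let $\Theta\in\F^{V\times E}$ be the incidence matrix and $\Theta_0$ its restriction to the rows $V_0$. Let $u_i\subset E$ consist of $i$ and the three paths from its vertices to the roots. These sets form the columns of a matrix $u\in\F^{E\times I}$. We use three facts.
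\begin{itemize}
\item[(F1)] The columns $E_0$ of $\Theta_0$ form an invertible matrix. Indeed, it is triangular if each vertex is matched with the edge to its parent.
\item[(F2)] The vectors $u_i$ form a basis of $\ker\Theta_0$, and the rows $I$ of $u$ form the identity matrix.
\item[(F3)] We have $\Theta ua=0$ if and only if $a\in\F^I$ is a codeword.
\end{itemize}

\subsection{The Doubled Product Code}

Alice and Bob each hold qubits labelled by $(E\times E)\sqcup(V\times V)$. A superscript $\sigma\in\{A,B\}$ indicates the side. On one side, define
\begin{equation}
\sZ_{v,e}=\prod_{e'\ni v}Z_{e',e}\prod_{v'\in e}Z_{v,v'},\qquad
\sX_{e,v}=\prod_{e'\ni v}X_{e,e'}\prod_{v'\in e}X_{v',v}.
\end{equation}
These are the checks of the hypergraph product code of Tillich and Z\'emor \cite{TZ}. They commute and have weight at most $6$. We glue the two copies along the roots. The \textbf{strong checks} are, for all $e\in E$ and $\rho\in R$,
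\begin{align}
&\sZ^\sigma_{v,e},\quad\sX^\sigma_{e,v}&&(v\in V_0,\ \sigma\in\{A,B\}),\label{eq:bulk}\\
&\sZ^A_{\rho,e}\sZ^B_{\rho,e},\quad\sX^A_{e,\rho}\sX^B_{e,\rho},\label{eq:root}\\
&Z^A_{v,\rho}Z^B_{v,\rho},\quad X^A_{\rho,v}X^B_{\rho,v}&&(v\in V).\label{eq:seam}
\end{align}
We call them bulk, root and seam checks respectively. For $i,j\in I$, let
\begin{equation}
\bar X_{ij}=\prod_{e\in u_i}X_{e,j},\qquad\bar Z_{ij}=\prod_{e\in u_j}Z_{i,e}.
\end{equation}
By (F2), these are the Pauli operators of $L^2$ independent virtual qubits. The \textbf{weak checks} are labelled by $t=(i,j,X)$ and $t=(i,j,Z)$ and are given by
\begin{equation}
w_{(i,j,X)}=\bar X^A_{ij}\bar X^B_{ij},\qquad w_{(i,j,Z)}=\bar Z^A_{ij}\bar Z^B_{ij}.
\end{equation}
Every qubit lies in at most $M$ weak checks, provided $M\geq2$.

All checks other than the bulk checks have the form $P^AP^B$, so they commute with each other. In each of them, $P$ also commutes with the bulk checks. The whole construction is symmetric under transposing the labels and exchanging $X$ with $Z$. We write $n_Q=(1-Q)/2$ for a strong check $Q$ and $\omega_t=(1-w_t)/2$.

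\begin{proposition}\label{prop:code}
There is a unique state $\Phi$ that satisfies all strong and weak checks. It has $S(A)\geq L^2$, and
\begin{equation}\label{eq:stab}
H_{\rm stab}:=\sum_Qn_Q+\frac1W\sum_t\omega_t\ \geq\ 1-|\Phi\rangle\langle\Phi|.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal S$ be the group generated by all checks. Each generator is a product of $X$ operators or of $Z$ operators, so $-1\notin\mathcal S$. We prove the following claim. A product of $X$ operators that commutes with the strong checks either belongs to $\mathcal S$ or anticommutes with more than $W$ weak checks.

On one side, such a product $X(x)$ is given by a pair $x=(x_1,x_2)$ with $x_1\in\F^{E\times E}$ and $x_2\in\F^{V\times V}$. It anticommutes with $\sZ_{v,e}$ exactly when $(\Theta x_1+x_2\Theta)_{v,e}=1$. The products of the $\sX_{e,v}$ are the pairs $(y\Theta,\Theta y)$ with $y\in\F^{E\times V}$.

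First we show that $X(x)^AX(x)^B\in\mathcal S$ whenever $X(x)$ commutes with the bulk checks. It suffices to write $X(x)$ as a product of operators $\sX_{e,v}$, $X_{\rho,v}$ and $\bar X_{ij}$. By (F1) there is a $y$ such that $\Theta y$ agrees with $x_2$ in the rows $V_0$. Using the first two kinds of operators, we may therefore assume that $x_2=0$. Then $\Theta_0x_1=0$, so $x_1=ub$ with $b\in\F^{I\times E}$. By (F1) again, $b=b'\Theta_0+b''$, where $b''$ vanishes in the columns $E_0$. The pair $(ub'',0)$ is a product of operators $\bar X_{ij}$. The pair $(ub'\Theta_0,0)$ differs from $(y\Theta,\Theta y)$, with $y=ub'$ extended by zero to the root columns, only in the root rows of the second component. This proves the assertion.

It follows that we may multiply the product in the claim by an element of $\mathcal S$ and assume that it acts on Alice's side only. The bulk and root checks then give $\Theta x_1=x_2\Theta$. The seam checks show that $x_2$ vanishes in the root columns, so $x_2\Theta=x_2'\Theta_0$, where $x_2'$ consists of the columns $V_0$. Hence $\Theta x_1u=0$. By (F2) and (F3) we have $x_1u=ua$ for a matrix $a\in\F^{I\times I}$ whose columns are codewords. The entry $a_{ij}=(x_1u)_{ij}$ equals $1$ exactly when $X(x)$ anticommutes with $\bar Z_{ij}$.

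If $a\neq0$, more than $W$ weak checks are violated, by Lemma \ref{lem:gallager}. If $a=0$, the rows of $x_1$ are orthogonal to $\ker\Theta_0$, so $x_1=y\Theta_0$ for some $y\in\F^{E\times V_0}$. Then $x_2'\Theta_0=\Theta y\Theta_0$, and (F1) gives $x_2'=\Theta y$. Thus $X(x)$ is a product of bulk checks, and the claim is proven.

By symmetry the claim also holds for products of $Z$ operators. In particular $\mathcal S$ is maximal and $\Phi$ is unique. The Hilbert space has a basis of joint eigenvectors $P\Phi$ with $P$ a Pauli operator. Each of them other than $\Phi$ violates a strong check or more than $W$ weak checks, which gives \eqref{eq:stab}. Finally, the weak checks put the virtual qubits of Alice and Bob in $L^2$ EPR pairs.
\end{proof}

\subsection{Graphs of Subexponential Growth}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(b)]
For a large integer $p$, put
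\begin{equation}\label{eq:parameters}
s=\big\lceil p^{(1-\beta)/(2\beta-1)}\big\rceil,\qquad\ell=ps,\qquad M=2^p,\qquad L=2^{100\ell}.
\end{equation}
For each block we take the complete binary tree with $M$ leaves, attach one bit to each leaf, and subdivide every edge into $s$ edges. The trees have depth $\ell$, and $|V|\leq6Ls$, $|E|\leq7Ls$. The sites of our graph are the qubits, and two sites are adjacent if they share a strong check. Let $A$ be Alice's side. Only root and seam checks cross the cut, so
\begin{equation}\label{eq:cut}
2L^2\leq N\leq170L^2s^2,\qquad|\partial A|\leq C|R|\,(|E|+|V|)\leq CL^2s/M.
\end{equation}
Since $\log N$ is of the order $\ell$, the number $p$ is of the order $(\log N)^{2-1/\beta}$. Hence
\begin{equation}\label{eq:ratio}
L^2/|\partial A|\geq c\,2^p/s\geq\exp\big(c(\log N)^{2-1/\beta}\big).
\end{equation}

To bound the growth, consider the incidence graph on $V\sqcup E$. It has maximal degree three, and its vertices of degree three are at least $2s$ apart. Counting non-backtracking walks shows that a ball of radius $2r$ in it has at most $6(2r+1)2^{r/s}$ vertices. It also has at most $2^{C\ell}$ vertices in total. A step in our graph moves each of the two labels of a qubit by at most $2$ in the incidence graph. Therefore
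\begin{equation}
\log\gamma(r)\leq C\log(r+1)+C\min(r/s,\ell)\qquad(r\geq1).
\end{equation}
By the choice of $s$ we have $\min(r/s,\ell)\leq r^\beta p^{1-\beta}s^{1-2\beta}\leq r^\beta$, so the growth exponent is $\beta$.

It remains to check the decay of $H_{\rm stab}$. The strong checks have diameter $1$. The support of a weak check is connected and has at most $8\ell$ sites. The weak checks on a given qubit have total strength at most $M/W\leq30\cdot2^{-96\ell}$. Thus $f(r)=C2^{-r}$ is a decay function, and Proposition \ref{prop:code} together with \eqref{eq:ratio} finishes the proof.
\end{proof}

\subsection{The Euclidean Lattice}

We use the following routing theorem \cite{ACG}. Every permutation of the grid $[n]^d$ is a product of at most $(2d-1)n$ layers of disjoint nearest neighbour transpositions.

\begin{proof}[Proof of Theorem \ref{thm:lattice}(b)]
Write $\nu=2d+2$. The hypothesis says that $d>2\eta+3$, so we can fix $\delta>0$ with $3(1+\delta)+(2+\delta)\eta\leq d$. For large $n$, put
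\begin{equation}
m=n^d,\qquad M=\lceil n^{1+\delta}\rceil,\qquad T=6dMn.
\end{equation}
A bit shares a block with fewer than $3M$ other bits. We can thus colour the bits with colours $1,\ldots,3M$ such that bits of the same colour share no block. There are at most $m$ bits of each colour, and we assign distinct points of $[n]^d$ to them.

For each of the three partitions, place its $m$ blocks on the $m$ points of $[n]^d$, and let them move by nearest neighbour transpositions during times $0,\ldots,T$. By the routing theorem we can arrange that at time $2dnk$ the three blocks of every bit of colour $k$ are at the point assigned to that bit. The tree of a block is its trajectory, a path of length $T$ rooted at time $0$. A bit of colour $k$ is attached to its three paths at time $2dnk$.

Every element of $V\sqcup E$ now has a position $(h,y)\in\{0,\ldots,T\}\times[n]^d$, where a tree edge takes the position of its later endpoint. Each position is used by at most three elements of $V$ and four of $E$, and incident elements are at bounded distance. A qubit whose labels have positions $(h,y)$ and $(h',y')$ is placed at
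\begin{equation}
(h-h',\,z,\,y,\,y')\in\Z^\nu,\qquad
z=\begin{cases}1+\min(h,h')&\text{for Alice},\\-\min(h,h')&\text{for Bob}.\end{cases}
\end{equation}
This puts at most $25$ qubits on each site of the box $[-T,T]\times[-T,T+1]\times[n]^{2d}$. Idle qubits in a unit field can be added to make the number of qubits uniform.

All strong checks have bounded diameter, because those that involve both sides act only where $\min(h,h')\leq1$. The weak checks have diameter at most $CT$. On each site they have total strength at most $CM/W\leq CM^3/m\leq CT^{-\eta}$, by the choice of $\delta$. Hence $H_{\rm stab}$ has the required decay function. For $A=\{z\geq1\}$ we have $|\partial A|=(2T+1)m^2$, while $S(A)\geq M^2m^2$ by Proposition \ref{prop:code}. The ratio is at least $cn^\delta$, and $|\partial A|$ is polynomial in $n$.
\end{proof}

\section{Generating the Weak Checks with a Finite Range}\label{sec:finite}

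In this section we prove Theorem \ref{thm:finite}. We keep the graph and the parameters of subsection \ref{sec:growth}, with $p$ large. The weak checks are generated by the tunnelling of virtual particles, which is the process that splits the ground states of a perturbed toric code \cite{Kitaev}. In stability results for LDPC codes \cite{DeRoeck,YinLucas}, this splitting is negligible because all logical operators are long. Here half of them are short, and the splitting adds up to a constant.

\subsection{The Hamiltonian}

Fix a block and a bit $j\in I$. The strong checks built from $\sZ_{v,j}$, with $v$ in the tree of the block, sit on the vertices of a \textbf{double tree}. It consists of Alice's and Bob's copies of the tree, glued at the root. An edge $e$ on side $\sigma$ carries the operator $\xi_e=X^\sigma_{e,j}$. This operator anticommutes with the checks at the two ends of $e$ and commutes with all other strong and weak checks. By the symmetry between $X$ and $Z$ we obtain a second family of double trees, with checks built from $\sX_{i,v}$ and edge operators $Z^\sigma_{i,e}$.

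We think of a violated check as a particle and let the particles hop. For a double tree $a$, let $n_v$ be the projector $n_Q$ of the check at the vertex $v$, and define
\begin{equation}
n_a=\sum_vn_v,\qquad K_a=n_a-\frac18\sum_{e=\{v,v'\}}\xi_e\,(n_v-n_{v'})^2.
\end{equation}
The operator $K_a$ conserves $n_a$ and vanishes when $n_a=0$. Since $(n_v-n_{v'})^2\leq n_v+n_{v'}$ and the degrees are at most four, we have $K_a\geq n_a/2$. Edge operators of the two families act on different qubits, so the $K_a$ commute with each other. Let $H_0$ be the sum of all $K_a$ and of the projectors $n_Q$ of the strong checks that lie on no double tree. Then
\begin{equation}\label{eq:H0}
H_0\geq\frac12\sum_Qn_Q,\qquad H_0\Phi=0.
\end{equation}

Particles are created by a weak field. Let $P^\sigma_t$ be $X^\sigma_{i,j}$ if $t=(i,j,X)$ and $Z^\sigma_{i,j}$ if $t=(i,j,Z)$. Our Hamiltonian is
\begin{equation}
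H=H_0+\eps F,\qquad F=\sum_tF_t,\qquad F_t=-P_t^A-P^B_t,\qquad\eps=2^{-33\ell}.
\end{equation}
It clearly has property (a) of Theorem \ref{thm:finite}.

Let $\bar t$ be the label $t$ with $X$ and $Z$ exchanged. The following relations are immediate from the definitions.
\begin{itemize}
\item[(R1)] The operator $P^\sigma_t$ flips the check at one leaf in each of three double trees, and no other strong check. We call this set of trees $\Gamma(t)$. The operator commutes with $K_a$ for $a\notin\Gamma(t)$.
\item[(R2)] Each double tree belongs to $M$ of the sets $\Gamma(t)$. These sets are distinct, because there is no codeword of weight two.
\item[(R3)] The operator $P^\sigma_t$ commutes with $P^{\sigma'}_{t'}$ and with $w_{t'}$ unless $t'=\bar t$. All $w_t$ commute with all $K_a$.
\end{itemize}

\subsection{Some Technical Lemmas}

For a set $\Sigma$ of labels, let $\Gamma(\Sigma)=\bigcup_{t\in\Sigma}\Gamma(t)$ and $K_\Sigma=\sum_{a\in\Gamma(\Sigma)}K_a$. Let $\Pi_\Sigma$ be the projector onto the kernel of $K_\Sigma$. We denote by $K_\Sigma^{-1}$ its inverse on the complement of the kernel, extended by zero, so $\|K^{-1}_\Sigma\|\leq2$. Let $\mathcal A_\Sigma$ be the unital algebra generated by the $P^\sigma_t$ with $t\in\Sigma$ and the $K_a$ with $a\in\Gamma(\Sigma)$. For $\Sigma=\{t\}$ we use the subscript $t$, and we put $n_t=\sum_{a\in\Gamma(t)}n_a$.

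We say that an operator has \textbf{order} $k$ if it is given as a sum $O=\sum_\Sigma O_\Sigma$ over nonempty sets with $|\Sigma|\leq k$, where $O_\Sigma\in\mathcal A_\Sigma$ and
\begin{equation}
\sum_{\Sigma\ni t}\|O_\Sigma\|\leq CM^{k-1}\quad\text{for all }t.
\end{equation}
The first lemma is a local Schrieffer--Wolff transformation. It is proven in Appendix A.

\begin{lemma}\label{lem:SW}
There are anti-Hermitian operators $G_k$ and Hermitian operators $D_k$ of order $k$, for $k=1,\ldots,6$, with the following properties. Each $D_{k,\Sigma}$ is Hermitian and commutes with $\Pi_\Sigma$. With $G=\sum_k\eps^kG_k$ and $H_{\rm eff}=H_0+\sum_k\eps^kD_k$,
\begin{equation}\label{eq:remainder}
\|e^GHe^{-G}-H_{\rm eff}\|\leq CL^2\eps^7M^6\leq C2^{-25\ell}.
\end{equation}
Moreover, $\Pi_\Sigma D_{k,\Sigma}\Pi_\Sigma=0$ if $k=1$ or if $k=|\Sigma|=2$, while
\begin{equation}
\Pi_tD_{2,t}\Pi_t=-\Pi_tF_tK_t^{-1}F_t\Pi_t.
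\end{equation}
\end{lemma}

At second order we obtain the weak checks.

\begin{lemma}\label{lem:second}
There are real numbers $g_t'$ and $2^{-30\ell}\leq g_t\leq2$ such that
\begin{equation}
\Pi_tF_tK_t^{-1}F_t\Pi_t=2(g_t'+g_tw_t)\Pi_t.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi$ be a unit vector in the range of $\Pi_t$. In $P^A_t\psi$, each of the three trees in $\Gamma(t)$ contains one particle, at a leaf on Alice's side. Call this triple of leaves $\mathbf a$ and its mirror image on Bob's side $\mathbf b$. For any triple $\mathbf v$ of vertices, one in each tree, let $\Xi_{\mathbf v}$ be the product of the $\xi_e$ along the three paths from $\mathbf a$ to $\mathbf v$.

The vectors $\Xi_{\mathbf v}P^A_t\psi$ are orthonormal. On their span, $K_t$ acts as $3-\mathsf A/8$, where $\mathsf A$ is the adjacency matrix of the Cartesian product of the three trees. We also have $P^B_t\Xi_{\mathbf b}P^A_t=w_t$. Using the symmetry between the two sides, the formula follows with
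\begin{equation}
g'_t=\langle\mathbf a|(3-\mathsf A/8)^{-1}|\mathbf a\rangle,\qquad g_t=\langle\mathbf b|(3-\mathsf A/8)^{-1}|\mathbf a\rangle.
\end{equation}
As $\|\mathsf A\|\leq12$, the Neumann series converges and $g_t\leq2$. Its terms are nonnegative, and there is a path of length $6\ell$ from $\mathbf a$ to $\mathbf b$. Hence $g_t\geq\frac13\,24^{-6\ell}\geq2^{-30\ell}$.
\end{proof}

The higher orders produce nothing but products of weak checks.

\begin{lemma}\label{lem:higher}
Let $|\Sigma|\leq6$ and let $D\in\mathcal A_\Sigma$ be Hermitian and commute with $\Pi_\Sigma$. Then $\Phi$ is an eigenvector of $D$, and its eigenvalue $\lambda$ satisfies
\begin{equation}
D-\lambda\geq-2\|D\|\sum_{t\in\Sigma}(n_t+\omega_t).
\end{equation}
\end{lemma}
\begin{proof}
The operator $D$ is a linear combination of products of checks and edge operators on the trees in $\Gamma(\Sigma)$ and of operators $P^\sigma_t$ with $t\in\Sigma$. Up to a sign, the checks can be moved to the right, where they act trivially on $\Pi_\Sigma$. What remains is a product $O_XO_Z$ of $X$ operators and $Z$ operators. Its compression by $\Pi_\Sigma$ vanishes unless it commutes with all strong checks, so we assume that it does.

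Fix $j$ and $\sigma$, and consider the set of $e$ for which $O_X$ acts on the qubit $(e,j)$ on side $\sigma$. The bulk checks and (F2) show that this set is $ua^\sigma$, with $a^\sigma$ supported on the bits $i$ for which $(i,j,X)\in\Sigma$. The root checks and (F3) show that $a^A+a^B$ is a codeword. Its weight is at most $6<W$, so $a^A=a^B$. Hence $O_X$, and likewise $O_Z$, is a product of weak checks with labels in $\Sigma$.

It follows that $D\Pi_\Sigma$ equals $\Pi_\Sigma$ times a polynomial in these weak checks. So $D$ acts as a scalar $\lambda$ on the range of the projector $\hat\Pi=\Pi_\Sigma\prod_{t\in\Sigma}(1-\omega_t)$, which contains $\Phi$. Therefore $D-\lambda\geq-2\|D\|(1-\hat\Pi)$, and $1-\hat\Pi\leq\sum_{t\in\Sigma}(n_t+\omega_t)$.
\end{proof}

The last lemma converts approximate validity of the weak checks into entanglement.

\begin{lemma}\label{lem:rank}
Let $\psi$ be a unit vector with $\langle\psi|\omega_t|\psi\rangle\leq\delta$ for all $t$. Every unit vector $\chi$ of Schmidt rank at most $2^{L^2/2}$ satisfies $|\langle\chi|\psi\rangle|\leq2^{-L^2/12}+\sqrt{50\delta}$.
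\end{lemma}
\begin{proof}
Let $\Pi$ project onto the states that violate at most a fraction $1/50$ of the $2L^2$ weak checks. By Markov's inequality, $\|(1-\Pi)\psi\|^2\leq50\delta$. The binary entropy of $1/50$ is less than $1/6$, so $\Pi$ is a sum of at most $2^{L^2/3}$ joint eigenprojectors of the weak checks.

Each of these projects the virtual qubits onto one maximally entangled state. It therefore maps a product unit vector to a vector of norm at most $2^{-L^2/2}$. The Schmidt coefficients of $\chi$ sum to at most $2^{L^2/4}$, so $\chi$ is mapped to a vector of norm at most $2^{-L^2/4}$. Thus $\|\Pi\chi\|^2\leq2^{L^2/3-L^2/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

\begin{proof}
By Lemma \ref{lem:higher}, $\Phi$ is an eigenvector of every $D_{k,\Sigma}$. Let $\lambda_{k,\Sigma}$ be the eigenvalue, and let $\mathcal E$ be the corresponding eigenvalue of $H_{\rm eff}$. We bound the terms from below in three groups.

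If $k=1$ or $k=|\Sigma|=2$, then $D_{k,\Sigma}$ vanishes on the range of $\Pi_\Sigma$. Hence $\lambda_{k,\Sigma}=0$ and $D_{k,\Sigma}\geq-\|D_{k,\Sigma}\|\sum_{t\in\Sigma}n_t$.

If $k=2$ and $\Sigma=\{t\}$, Lemmas \ref{lem:SW} and \ref{lem:second} show that $D_{2,t}-\lambda_{2,t}-4g_t\omega_t$ vanishes on the range of $\Pi_t$. This operator is thus at least $-CMn_t$.

For $k\geq3$ we use Lemma \ref{lem:higher}. Since $\eps M\leq2^{-32\ell}$, adding the three groups gives
\begin{equation}
H_{\rm eff}-\mathcal E\ \geq\ H_0-C\eps\sum_tn_t+\sum_t\big(4g_t\eps^2-C\eps^3M^2\big)\omega_t.
\end{equation}
By (R2) we have $\sum_tn_t\leq M\sum_Qn_Q$. Furthermore, $\eps M^2\leq2^{-31\ell}\leq2^{-\ell}g_t$ and $g_t\eps^2\geq2^{-96\ell}\geq1/W$. For large $p$, the inequalities \eqref{eq:H0} and \eqref{eq:stab} therefore yield
\begin{equation}\label{eq:gap}
H_{\rm eff}-\mathcal E\ \geq\ \frac14H_{\rm stab}\ \geq\ \frac14\big(1-|\Phi\rangle\langle\Phi|\big).
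\end{equation}
By \eqref{eq:remainder} and Weyl's inequality, $H$ has a unique ground state $\Omega$ and a gap of at least $1/5$. This proves (b).

The same two estimates show that $\|\Omega-e^{-G}\Phi\|\to0$ for a suitable choice of phase. By (R3), $\omega_t$ commutes with $G_{k,\Sigma}$ unless $\bar t\in\Sigma$. Hence
\begin{equation}
\|\omega_te^{-G}\Phi\|\leq\|[\omega_t,e^{-G}]\|\leq\|[\omega_t,G]\|\leq C\eps,
\end{equation}
and so $\max_t\langle\Omega|\omega_t|\Omega\rangle\to0$. By Lemma \ref{lem:rank}, the overlap of $\Omega$ with any unit vector of Schmidt rank at most $2^{L^2/2}$ tends to zero. The $2^{L^2/2}$ largest eigenvalues of the reduced density matrix thus have vanishing total weight. Each of the other eigenvalues is at most $2^{-L^2/2}$, so
\begin{equation}
S(A)\geq(1-o(1))\,L^2/2.
\end{equation}
Together with \eqref{eq:ratio}, this proves (c). For $\beta=1$ we have $s=1$ and $M=L^{1/100}$, and the last assertion follows from \eqref{eq:cut}.
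\end{proof}

\subsection{Gapped Phases without an Area Law}

For $\beta<1$ the graphs grow slowly enough for the stability argument of \cite{MAVV}.

\begin{corollary}
Let $1/2<\beta<1$. Let $H(\theta)$, $\theta\in[0,1]$, be continuously differentiable paths on the graphs of Theorem \ref{thm:finite} that start at the Hamiltonians of that theorem. Suppose that the range, the terms and their derivatives are uniformly bounded, and that the paths are uniformly gapped. Then the ground states of $H(1)$ also satisfy \eqref{eq:violation} for large $N$, with a smaller constant $c$.
\end{corollary}
\begin{proof}
The ground state evolves under a quasi-adiabatic generator $\sum_x\sum_rk_x(r)$, where $k_x(r)$ is supported within distance $r+C$ of $x$. The estimate in Appendix A of \cite{MAVV} uses only the Lieb--Robinson bound, which holds on graphs of bounded degree. It gives
\begin{equation}
\|k_x(r)\|\leq C\gamma(r+C)e^{-cr}+C\int_{cr}^\infty|\varphi(y)|\,dy,
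\end{equation}
where $\varphi$ is the filter function. For any $\beta<\beta'<1$, this function can be chosen such that $|\varphi(y)|\leq C\exp(-|y|^{\beta'})$ \cite{Ingham,MAVV}.

By the small incremental entangling theorem \cite{VMV,MAVV}, a term $k$ on $n$ qubits changes $S(A)$ at a rate of at most $Cn\|k\|$. Terms that do not meet both sides do not contribute. For each $r$, at most $2|\partial A|\gamma(r+C)$ terms meet both sides. Hence
\begin{equation}
\Big|\frac{dS(A)}{d\theta}\Big|\leq C|\partial A|\sum_r\gamma(r+C)^2\max_x\|k_x(r)\|\leq C|\partial A|.
\end{equation}
Integrating over $\theta$ gives the result.
\end{proof}

\section{Conclusion}

We studied how the growth of a graph limits the entanglement of gapped ground states. For stabilizer Hamiltonians with exponentially decaying interactions we found a threshold at the growth rate $\exp(\sqrt r)$. On $\Z^\nu$ the threshold becomes a critical power law that is linear in the dimension. Above the growth threshold, the area law also fails for strictly local Hamiltonians. It then fails throughout their gapped phases, even though the surface to volume ratio of suitable balls tends to zero.

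Several questions remain open. The most important one is still the area law for finite range Hamiltonians on $\Z^\nu$ with $\nu\geq3$. Theorem \ref{thm:threshold}(a) shows that effective stabilizer Hamiltonians with exponential tails cannot produce a counterexample there. It would be interesting to know whether $1/2$ is the threshold for all gapped Hamiltonians, and what happens at $\beta=1/2$.

Second, for stabilizer Hamiltonians in even dimension $\nu$ we have only placed the critical power between $(\nu-8)/4$ and $\nu$. Codes that are better adapted to the lattice should improve the lower bound.

Third, the field $\eps$ in our finite range example decreases with the system size, and the Hamiltonian is frustrated. We do not know whether the gap survives at a small constant field, or whether there is a frustration free example with subexponential growth.

\section*{Appendix A}

In this appendix we prove Lemma \ref{lem:SW}. The construction is the local Schrieffer--Wolff transformation of \cite{BDL}. We give the details because we need its dependence on $M$, and because our notion of locality is algebraic.

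Call two labels $t,t'$ adjacent if $t'=\bar t$ or if $\Gamma(t)$ and $\Gamma(t')$ intersect. By (R2), every label is adjacent to at most $3M$ labels, itself included. By (R1) and (R3), the algebras $\mathcal A_\Sigma$ and $\mathcal A_{\Sigma'}$ commute unless $\Sigma$ and $\Sigma'$ contain adjacent labels.

Let $O$ and $O'$ have orders $k$ and $k'$, with constants $C$ and $C'$. We assign $[O_\Sigma,O'_{\Sigma'}]$ to the set $\Sigma\cup\Sigma'$. The norms of the terms whose set contains a given label then add up to at most $6(k+k')CC'M^{k+k'-1}$. Hence $[O,O']$ has order $k+k'$. Since there are $2L^2$ labels, an operator of order $k$ has norm at most $CL^2M^{k-1}$. Finally, $[O_\Sigma,H_0]=[O_\Sigma,K_\Sigma]$ for every $O_\Sigma\in\mathcal A_\Sigma$.

\begin{proof}[Proof of Lemma \ref{lem:SW}]
The coefficient of $\eps^k$ in $\sum_r\ad_G^r(H)/r!$ has the form $[G_k,H_0]+O_k$. Here $O_1=F$. For $k\geq2$, the operator $O_k$ is a fixed real linear combination of nested commutators of $G_1,\ldots,G_{k-1}$ with $F$ or with some $[G_j,H_0]$, $j<k$, of total degree $k$ in $\eps$.

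Suppose that $G_j$ and $[G_j,H_0]$ have order $j$ for all $j<k$. Then $O_k$ has order $k$, with Hermitian terms. Define
\begin{align}
G_{k,\Sigma}&=K_\Sigma^{-1}O_{k,\Sigma}\Pi_\Sigma-\Pi_\Sigma O_{k,\Sigma}K_\Sigma^{-1},\\
D_{k,\Sigma}&=\Pi_\Sigma O_{k,\Sigma}\Pi_\Sigma+(1-\Pi_\Sigma)O_{k,\Sigma}(1-\Pi_\Sigma).
\end{align}
Both belong to $\mathcal A_\Sigma$, and $[G_{k,\Sigma},H_0]=D_{k,\Sigma}-O_{k,\Sigma}$. So $G_k$, $D_k$ and $[G_k,H_0]$ have order $k$, and the coefficient of $\eps^k$ is $D_k$. This completes the induction.

Conjugation by a unitary preserves the norm, so Taylor's formula gives
\begin{equation}
\Big\|e^GHe^{-G}-\sum_{r=0}^6\frac{\ad_G^r(H)}{r!}\Big\|\leq\frac{\|\ad_G^7(H)\|}{7!}.
\end{equation}
For $1\leq r\leq7$, the operator $\ad^r_G(H)$ is a polynomial in $\eps$ of bounded degree. Its coefficient of $\eps^k$ vanishes for $k<r$ and has order $k$. As $\eps M\leq1$, all contributions with $k\geq7$ together have norm at most $CL^2\eps^7M^6$. This proves \eqref{eq:remainder}.

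It remains to compute the first two orders. The parity $(-1)^{n_a}$ commutes with all $K_{a'}$. It anticommutes with $F_t$, $G_{1,t}$ and $D_{1,t}$ if $a\in\Gamma(t)$, and commutes with them otherwise. It follows that $\Pi_tF_t\Pi_t=0$, and hence $D_{1,t}\Pi_t=0$. Next,
\begin{equation}
O_2=[G_1,F]+\tfrac12[G_1,[G_1,H_0]]=\tfrac12\sum_{t,t'}[G_{1,t},F_{t'}+D_{1,t'}].
\end{equation}
If $t\neq t'$, then by (R2) there is a tree in $\Gamma(t)\setminus\Gamma(t')$. The corresponding term changes the parity of this tree, so its compression by $\Pi_{\{t,t'\}}$ vanishes. If $t=t'$, the compression by $\Pi_t$ equals $\frac12\Pi_t[G_{1,t},F_t]\Pi_t=-\Pi_tF_tK_t^{-1}F_t\Pi_t$.
\end{proof}

\end{document}
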